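\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\msg}{\mathsf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\sloppy
\title{The Square-Root Law of Channel Coding Fails in Multihop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a single noisy channel, the best code of length $n$ falls short of capacity by order $\sqrt n$ nats, and the error exponent vanishes quadratically at capacity. The corresponding laws for relay networks have been open, even for two identical channels in tandem. Decode-and-forward loses much more than the cut-set bound predicts, and it is not clear whether the strategy or the bound is to blame.

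In this paper, we show that it is the bound. For two or more identical discrete memoryless hops with positive dispersion, the optimal backoff at error probability $\varepsilon$ has order $n^{2/3}(\log(n/\varepsilon))^{1/3}$, and the reliability function has order $(C-R)^3$. We identify exactly which discrete line networks obey this law. For identical Gaussian hops the orders are $n^{3/5}(\log(n/\varepsilon))^{2/5}$ and $(C-R)^{5/2}$. We also show that, without feedback, the delay over identical discrete hops near capacity must grow linearly in their number. The converse holds for all causal relays and lets nature choose the strength of a link after the code has committed to its use.
\end{abstract}

\section{Introduction}
The tension between rate, reliability and delay near capacity is well understood for a single channel. With capacity $C$ and dispersion $V>0$, a code of length $n$ and fixed error probability below $1/2$ carries at best $nC-\Theta(\sqrt n)$ nats \cite{Str,PPV}, and the reliability function behaves as $(C-R)^2/(2V)$ \cite{Gal,AltWag}.

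In a network, relays add a new constraint: they must start to forward long before the source has finished. The classical remedy is to cut the message into blocks and pipeline them by decode-and-forward (DF). This achieves the capacity of line networks and of degraded relay channels \cite{CovGam}. However, short blocks are unreliable and long blocks leave links idle. The known achievable error exponents \cite{Tan} and second-order rates \cite{FonTan} for relay channels therefore do not meet the converses, which are of cut-set type.

Consider the simplest topology, a line of independent channels. In two settings, relaying is known to cost nothing beyond the weakest hop:
\begin{itemize}
\item For a single bit, and more generally at zero rate, two hops achieve the smaller of their two error exponents \cite{LinSca1,LinSca2}. This answered a question of \cite{HPS}.
\item When the last hop is strictly the weakest, its error exponent is attained asymptotically as $R\to C$, so the delay does not grow with the number of hops \cite{OWL}. For other line networks, \cite{OWL} obtains this conclusion with variable-length codes and stop feedback.
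\end{itemize}
Neither result covers identical hops at high rate without feedback. Both suggest that the loss of DF might be removed by a relay that forwards soft information. Does such a relay exist? If not, what replaces the square-root law?

We answer these questions by adapting an idea of Kolte and \"Ozg\"ur \cite{KolOzg}. They bound the diversity of a half-duplex fading relay through a game. Nature reveals part of the channel, the relay commits to a listening time, and nature then chooses the rest of the channel to attack whichever cut was left exposed. They also let the link strengths scale separately. Our channels do not fade, but the empirical noise level in a window of time can play the role of a fading state. Nature reveals the past, the code commits to a load for the next window, and nature then decides whether to weaken that window. A light load wastes the first hop. A heavy load lets nature stall the relay, which wastes the second.

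\subsection{Main Results}
Let $\Lambda(n,\varepsilon)$ be the backoff from $nC$ of the best code with $n$ slots and error probability $\varepsilon$. Let $E(R)$ be the reliability function and $\Gamma=\log(n/\varepsilon)$. Call a discrete line network \emph{tied} if two of its hops attain the minimum capacity and the earlier of the two has positive dispersion. Two identical binary symmetric channels with crossover probability in $(0,1/2)$ are an example. We prove the following.
\begin{itemize}
\item Tied networks have $\Lambda\asymp n^{2/3}\Gamma^{1/3}$ and $E(R)\asymp(C-R)^3$. All other discrete line networks have $\Lambda\le O(\sqrt{n\Gamma})$ (Theorem~\ref{thm:dmc}).
\item The effect does not need an exact tie. For two hops with nearby capacities $C_1\le C_2$, $E(R)\asymp(C_1-R)^2(C_2-R)$ (Theorem~\ref{thm:unequal}).
\item If successive messages may be pipelined, as in \cite{OWL}, the best exponent per slot of delay over $L$ identical hops has order $(C-R)^2/L$ (Theorem~\ref{thm:delay}).
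\item Identical Gaussian hops have $\Lambda\asymp n^{3/5}\Gamma^{2/5}$ and $E(R)\asymp(C-R)^{5/2}$ (Theorem~\ref{thm:awgn}).
\end{itemize}
A two-hop line is a degraded relay channel, so such channels need not have finite dispersion. To our knowledge, no earlier converse for these networks differs in order from the single-hop one. We determine the orders but not the leading constants.\footnote{Low-delay schemes for packet erasure networks \cite{PFS} let packets carry coding coefficients at no charge. Here everything the destination learns must cross the channel.}

\section{System Model}
A source, $L-1$ full-duplex relays and a destination are connected in a line by independent memoryless channels $W_1,\dots,W_L$. Their capacities are $C_1,\dots,C_L$, and $C=\min_\ell C_\ell>0$. Logarithms are natural. The message $\msg$ is uniform on $M$ values. In each of $n$ slots, every relay sends a function of its past observations. There is no feedback. Let $M^*(n,\varepsilon)$ be the largest $M$ achievable with average error probability at most $\varepsilon$, and let
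$$\Lambda(n,\varepsilon)=nC-\log M^*(n,\varepsilon).$$
The reliability function $E(R)$ is the limit superior of $\frac1n\log\frac1\varepsilon$ over the best codes with $M\ge e^{nR}$. Our lower bounds also hold for the limit inferior.

We fix $\varepsilon_0<1$. Statements about $\Lambda$ are uniform over
\begin{equation}\label{eq:range}
\varepsilon\le\varepsilon_0,\qquad \Gamma=\log(n/\varepsilon)\le c_0n,
\end{equation}
where $c_0>0$ is small, which forces $n$ to be large. Unless stated otherwise, $c_0$ and the constants in $O(\cdot)$ and $\asymp$ depend only on the network and $\varepsilon_0$.

For a hop $W$, write $W_x=W(\cdot|x)$ and let $Q$ be the capacity-achieving output law. Define
$$\imath(x,y)=\log\frac{W(y|x)}{Q(y)},\quad \omega(x,y)=\imath(x,y)-D(W_x\|Q).$$
Each input has a \emph{budget} $b(x)\ge D(W_x\|Q)$, so that $\imath\le b+\omega$. These functions extend to blocks additively, and $W,Q$ extend as products. For a discrete memoryless channel (DMC), $b$ is constant and equal to its capacity. Its dispersion $V$ is the minimum of $\E\,\omega^2$ over capacity-achieving inputs. We merge input letters with identical rows, which changes nothing above.

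Let $\beta$ be a constant such that every hop satisfies $C_\ell+1\le\beta$ and
\begin{equation}\label{eq:conc}
\Pr\Big[\sum_{t\in I}\omega(X_t,Y_t)>\beta\sqrt{n\gamma}\Big]\le2e^{-\gamma}
\end{equation}
for every code, every $\gamma>0$ and every fixed interval $I$ of at most $2n$ slots. For DMCs we take $\beta\ge1+2\max|\imath|$, the maximum being over all hops and all pairs with $W(y|x)>0$. Then \eqref{eq:conc} follows from the Azuma--Hoeffding inequality. Gaussian hops are treated in Section~\ref{sec:awgn}.

We use one standard converse tool. If $\msg\to O\to\hat\msg$ is a Markov chain and $\tilde Q$ is any law, then
\begin{equation}\label{eq:meta}
\Pr\big[\hat\msg=\msg,\ p(O|\msg)\le e^{\lambda}\tilde Q(O)\big]\le e^\lambda/M.
\end{equation}
To see this, replace $p(O|\msg)$ by its upper bound and sum over the messages.

\section{Discrete Memoryless Line Networks}
\subsection{DF with Equal Blocks}
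All our discrete schemes use the classical random tree code \cite{For}, in the following form.

\begin{lem}\label{lem:code}
In $m$ slots, a DMC of capacity $C$ conveys $k$ bits with error probability at most $2me^{-\gamma}$, provided that
$$k\log2\le mC-\beta\sqrt{m\gamma}-\gamma.$$
The input in slot $t$ depends only on the first $\lceil tC/\log2\rceil$ bits. If $V=0$, the term $\beta\sqrt{m\gamma}$ may be dropped.
\end{lem}
\emph{Proof of Lemma~\ref{lem:code}:} For each $t$ and each message prefix of length $\min(k,\lceil tC/\log2\rceil)$, draw an independent symbol from a capacity-achieving law that attains $V$. Decode by maximum likelihood. Put $\lambda_t=(m-t+1)C-\beta\sqrt{m\gamma}$. By Hoeffding's inequality, the sum of $\imath$ over slots $t,\dots,m$ for the true message is below $\lambda_t$ with probability at most $e^{-\gamma}$. At most $e^{\lambda_t-\gamma}$ messages first leave the true path in slot $t$. By Markov's inequality, each reaches $\lambda_t$ on these slots with probability at most $e^{-\lambda_t}$. Now sum over $t$. If $V=0$, the true sum is exactly $(m-t+1)C$.\done

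The bound holds for each message on average over the code. Hence a DF scheme built from these codes fails with probability at most $2Lne^{-\gamma}$, and the codes can then be fixed by averaging. For a target $\varepsilon$ we take $\gamma=\log(2Ln/\varepsilon)=O(\Gamma)$.

\begin{lem}\label{lem:equal}
Every discrete line network has $\Lambda\le O(n^{2/3}\Gamma^{1/3})$.
\end{lem}
\emph{Proof of Lemma~\ref{lem:equal}:} Pipeline $\lfloor n/m\rfloor-L+1$ blocks of $m$ slots. The loss is at most $LmC+(n/m)(\beta\sqrt{m\gamma}+\gamma+1)$. Take $m=\lceil(n^2\gamma)^{1/3}\rceil$.\done

\subsection{DF with Shrinking Blocks}
A stronger hop can catch up with a weaker one that precedes it. Blocks can then be long at first and shrink toward the deadline.

\begin{lem}\label{lem:shrink}
(a) A network that is not tied has $\Lambda\le O(\sqrt{n\Gamma})$.

(b) Let $L=2$ and $g_\ell=C_\ell-R$, with $0<g_1\le g_2\le\min(C_1,1)$. Then $E(R)\ge c\,g_1^2g_2$, where $c>0$ depends only on $C_1$ and $\beta$.
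\end{lem}
\emph{Proof of Lemma~\ref{lem:shrink}:} (a) Let $\ell^*$ be the last hop of capacity $C$, and let $u=\lceil\sqrt{n\gamma}\rceil$. Every earlier hop has larger capacity or zero dispersion. Since $\gamma/u$ is small, it carries $\lfloor(uC-\gamma)/\log2\rfloor$ bits per block of $u$ slots. With pipelining, the sender of hop $\ell^*$ holds the first $tC-O(u)$ nats of the message by slot $t$. After waiting $O(u)$ slots, it can therefore feed the encoder of Lemma~\ref{lem:code} without interruption. Every later hop carries $(1+\eta)uC$ nats per $u$ slots, for a fixed $\eta\in(0,1]$.

Hop $\ell^*$ applies Lemma~\ref{lem:code} in consecutive epochs, ending $O(u)$ slots before the deadline. The last epoch has length $\lceil4u/\eta\rceil$. Going backward, $m_i=\lfloor(1+\eta/2)m_{i+1}\rfloor$, with the first epoch shortened to fit. The data of epoch $i$ cross the next hop during epoch $i+1$, because $m_i/(1+\eta)+u\le m_{i+1}$. The data of the last epoch need $O(u)$ slots. Each further hop repeats this schedule $u$ slots later. The lengths are geometric, so the loss is $O(u+\sum_i\sqrt{m_i\gamma})=O(u)$.

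(b) Let $\eta=C_2/C_1-1\le1$ and $m=g_1n/(2C_1)$. Going backward from the deadline, use epochs of lengths $m(1+\eta)^i$, with the earliest shortened to fit. Their number does not grow with $n$, so rounding is negligible. A block sent on hop 1 in one epoch fits on hop 2 in the next, and hop 1 idles only in the last epoch.

No epoch is longer than $m+\eta n$. The square roots of the full epoch lengths sum to at most $n/\sqrt m$. If $\eta>0$, they also sum to $O(\sqrt{m+\eta n}/\eta)$. Use the first bound when $\eta n\le m$ and the second otherwise. The sum is then $O(n/\sqrt{m+\eta n})=O(\sqrt{n/g_2})$, and the shortened epoch adds at most $\sqrt n$. For $\gamma\le m$ the loss is thus $g_1n/2+O(\sqrt{n\gamma/g_2})$. This is below $g_1n$ when $\gamma=c\,g_1^2g_2n$ with $c$ small.\done

\subsection{The Cost of Forwarding without Decoding}
We now turn to upper bounds, starting with a single window of $w$ slots. Let $X$ be a finitely valued input block and $Y$ the output, with law $\nu$. Let $X'$ be a second sample from the posterior of $X$ given $Y$. Write
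$$T=\log\frac{W(Y|X)}{\nu(Y)},\qquad d_B(x,x')=-\log\int\sqrt{W_xW_{x'}}.$$
The next lemma says that a relay which cannot locate $X$ must either discard information or forward noise. It uses the conditional copy device of \cite{ZhaYeu}. Penalties of a related kind appear in \cite{WBO}.

\begin{lem}\label{lem:copy}
If $X\to Y\to U$ is a Markov chain, then
$$2I(X;U)\le I(X;Y)+I(Y;U)-\E\,d_B(X,X').$$
\end{lem}
\emph{Proof of Lemma~\ref{lem:copy}:} Take $X,X',U$ conditionally independent given $Y$. Then $I(X';Y|X,U)\le I(X';X,Y|U)=I(X;Y|U)$, so
\begin{align*}
I(X';Y|X)&\le I(U;Y|X)+I(X;Y|U)\\
&=I(X;Y)+I(Y;U)-2I(X;U).
\end{align*}
The left side is $\E\,D(P_{Y|X,X'}\|W_X)$. By the symmetry between $X$ and $X'$, it is also $\E\,D(P_{Y|X,X'}\|W_{X'})$. Finally, Jensen's inequality gives $\frac12D(S\|W_x)+\frac12D(S\|W_{x'})\ge d_B(x,x')$ for every law $S$.\done

We combine this with a threshold effect: an input that is very close to capacity becomes hard to locate when the channel is slightly weakened. This is familiar for good codes \cite{PSS}, and the derivative used below is that of the generalized area theorem \cite{MMRU}. Call $W$ \emph{regular} if there are constants $a,\mu,B>0$ and $\theta_0\in(0,1)$ such that the following hold for all $w$ and all $X$ with $b(X)\le\beta w$.
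\begin{itemize}
\item[(R1)] $\E\Var(T-\omega(X,Y)\,|\,X)\le Bw$.
\item[(R2)] Suppose $0<\theta\le\theta_0$ and $I(X;Y)\ge\E\,b(X)-3a\theta w$. Then there is a channel $W'$ with $\int(W'_x)^2/W_x\le e^{B\theta^2w}$ for all blocks $x$, under which $I(X;Y)\le\E\,b(X)$ and $\E\,d_B(X,X')\ge8\mu w$.
\end{itemize}

\begin{lem}\label{lem:regular}
Every DMC with $V>0$ is regular.
\end{lem}
\emph{Proof of Lemma~\ref{lem:regular}:} Let $C$ be its capacity and $\mathcal X$ its input alphabet. Let $Y_{\sim i}$ denote the outputs other than $Y_i$. As the channel is memoryless,
\begin{equation}\label{eq:split}
\log p(X|Y)=\log p(X_i|Y)+\log p(X|X_i,Y_{\sim i}).
\end{equation}
Given $X$, the $Y_i$ are independent and $T=\log p(X|Y)-\log p(X)$. The Efron--Stein inequality and \eqref{eq:split} give
$$\E\Var(T|X)\le\sum_i\E\log^2p(X_i|Y)\le w|\mathcal X|.$$
Also $\Var(\omega|X)\le\beta^2w$. This proves (R1).

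For $0\le\vartheta\le1/(2\beta)$, define the single-letter channel
$$W^\vartheta(y|x)=W(y|x)\,(1-\vartheta\,\omega(x,y)),$$
which has the same support as $W$. For an input law $\pi$, the derivative of $I(\pi,W^\vartheta)$ in $\vartheta$ is
$$-\sum_{x,y}\pi(x)W(y|x)\omega(x,y)\log\frac{W^\vartheta(y|x)}{(\pi W^\vartheta)(y)}.$$
It is jointly continuous in $(\pi,\vartheta)$. At $\vartheta=0$ it equals $-\E\,\omega^2$ when $\pi$ achieves capacity. By Danskin's theorem, the capacity of $W^\vartheta$ has right derivative $-V$ at zero. Choose $\theta_0$ so that, for $\vartheta\le\theta_0$, this capacity is at most $C-V\vartheta/2$ and distinct letters have $d_B\ge d_0$ for a fixed $d_0>0$. Set $a=V/12$.

Under the hypothesis of (R2), passing from $W$ to $W^\theta$ raises $H(X|Y)$ by at least $V\theta w/4$. Its derivative is therefore at least $Vw/4$ at some $\vartheta\in(0,\theta)$. Take $W'=W^\vartheta$.

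The score $\sigma_i=\partial_\vartheta\log W^\vartheta(Y_i|X_i)$ satisfies $|\sigma_i|\le2\beta$ and has mean zero given $(X,Y_{\sim i})$. Hence, by \eqref{eq:split},
\begin{align*}
\partial_\vartheta H(X|Y)&=-\sum_i\E[\sigma_i\log p(X|Y)]\\
&=-\sum_i\E[\sigma_i\log p(X_i|Y)]\le2\beta\sum_iH(X_i|Y).
\end{align*}
Now $H(X_i|Y)\le H(X_i|X_i')$. Put $f=\frac1w\sum_i\Pr[X_i\ne X_i']$. Fano's inequality and concavity give $h_2(f)+f\log|\mathcal X|\ge V/(8\beta)$, where $h_2$ is the binary entropy. So $f\ge f_0$ for a constant $f_0>0$. Since $d_B$ is additive, $\E\,d_B\ge f_0d_0w$. Finally, $\int(W'_x)^2/W_x\le(1+\beta^2\theta^2)^w$.\done

We can now state the choice that a code faces in each window.

\begin{lem}\label{lem:window}
Let $W$ be regular. There is a constant $K_0\ge1$ with the following property. Suppose $0<\theta\le\theta_0$, $\theta^2w\ge K_0$ and $b(X)\le\kappa\le\beta w$. Let $U$ be produced from $Y$ by a kernel of capacity at most $\kappa$, and let $q(\cdot|x)$ be its law given $X=x$. Then either
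\begin{equation}\label{eq:light}
\Pr[T\le b(X)+\omega(X,Y)-a\theta w]\ge1/4,
\end{equation}
or there is a law $r$ such that
\begin{equation}\label{eq:heavy}
\Pr[q(U|X)\le e^{\kappa-\mu w}r(U)]\ge e^{-K_0\theta^2w}.
\end{equation}
\end{lem}
\emph{Proof of Lemma~\ref{lem:window}:} A large $K_0$ makes $w$ and $\theta w$ large as well. The mean of $b+\omega-T$ given $X=x$ is $b(x)-D(W_x\|\nu)$. Let $F$ be the set of $x$ for which this mean is at most $2a\theta w$. If $\Pr[X\in F]\le1/2$, then (R1) and Chebyshev's inequality bound the probability in \eqref{eq:light} below by $1/2-B/(a^2K_0)\ge1/4$.

Otherwise, condition on $X\in F$. The new output law is at most $2\nu$, so now
$$I(X;Y)\ge\E\,D(W_X\|\nu)-\log2\ge\E\,b(X)-3a\theta w.$$
Pass to the channel $W'$ of (R2), keeping the kernel fixed. Let $q'(\cdot|x)$ and $r$ be the resulting conditional and marginal laws of $U$. By Lemma~\ref{lem:copy}, $T'=\log(q'(U|X)/r(U))$ has mean at most $\kappa-4\mu w$. Since $\Pr[T'<-z]\le e^{-z}$, its positive part has mean at most $\kappa-4\mu w+1\le\kappa-3\mu w$. Markov's inequality gives, under $W'$,
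\begin{gather*}
\Pr[T'>\kappa-2\mu w]\le1-\mu/\beta,\\
\Pr[q(U|X)>e^{\mu w}q'(U|X)]\le e^{-\mu w}\le\mu/(2\beta).
\end{gather*}
So the event in \eqref{eq:heavy} has probability at least $\mu/(2\beta)$ under $W'$. Return to $W$ by the Cauchy--Schwarz inequality and remove the conditioning. The probability is then at least $\frac12(\mu/2\beta)^2e^{-B\theta^2w}$, which gives \eqref{eq:heavy} for large $K_0$.\done

\subsection{Upper Bound for Causal Relays}
The following bound is the source of all our converses. The numbers $\Lambda_1$ and $\Lambda_2$ measure the spare capacity of the two hops and may have different orders.

\begin{thm}\label{thm:master}
Consider two hops, with $W_1$ regular and $C_1\le C_2$. The source sends in slots $1,\dots,n$ and the relay in slots $1,\dots,N$, where $n\le N\le2n$. There is a constant $K$, depending only on $W_1,\beta,\varepsilon_0$, with the following property. Let a code have error probability at most $\varepsilon\le\varepsilon_0$. Put $\gamma=\log\frac{n}{\varepsilon\Lambda_2}$, and suppose that
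\begin{itemize}
\item[(i)] $nC_1\le\log M+\Lambda_1$ and $NC_2\le\log M+\Lambda_2$;
\item[(ii)] every source codeword has budget at most $nC_1$, and on every interval $I$ the budget of either node's input is always at most $|I|C_2+\Lambda_2$;
\item[(iii)] $\sqrt{n\gamma}\le\Lambda_1\le\Lambda_2\le n/K$.
\end{itemize}
Then
\begin{equation}\label{eq:master}
\gamma\le K\,\frac{\Lambda_1^2\Lambda_2}{n^2}.
\end{equation}
\end{thm}
Condition (ii) is automatic for DMCs. The bound has a simple reading. A stall of length $w\gg\Lambda_2$ wastes more than hop 2 can spare. Hop 1 can afford a margin of only $\theta\approx\Lambda_1/n$ per slot, and nature overcomes this margin in a given window with probability $e^{-O(\theta^2w)}$.

\emph{Proof of Theorem~\ref{thm:master}:} Set $s=(1-\varepsilon_0)/2$ and
\begin{gather*}
K_1=\max\Big\{\frac{2\beta+5}{\mu},\frac6s\Big\},\qquad K_2=\frac{32(\beta+3)}{as},\\
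w=\lceil K_1\Lambda_2\rceil,\quad J=\lfloor n/w\rfloor,\quad\kappa=wC_2+\Lambda_2,\\
\theta=\max\{K_2\Lambda_1/n,\sqrt{K_0/w}\}.
\end{gather*}
We choose $K$ last and large. By (iii), $\gamma\ge\log K\ge1$ and $w\ge\Lambda_1\ge\sqrt n\ge K$. It follows that $\gamma\le\Lambda_1$, $16/s\le J\le\Lambda_1$, $Jw\ge n/2$, $\theta\le\theta_0$ and $\kappa\le\beta w$.

\emph{Step 1: the game.} Divide the first $Jw$ slots into $J$ windows. In window $j$, let $\bX_j$, $\bY_j$ and $\bZ_j$ be the source's input, the relay's observation and the destination's observation. We define decreasing events $S_j$, determined by $(\msg,\bY_{\le j},\bZ_{\le j})$, starting from the sure event $S_0$.

Condition on $S_{j-1}$ and $\bY_{<j}=y$. This fixes a law for $\bX_j$, and $\bY_j$ is still its output through $W_1$. By causality, $\bZ_j$ is produced from $\bY_j$ by a kernel that depends only on $y$. By (ii), this kernel has capacity at most $\kappa$. So Lemma~\ref{lem:window} applies with $U=\bZ_j$. Denote its laws by $\nu_j,q_j,r_j$. They are functions of $y$, and we choose $\nu_j,r_j$ arbitrarily where they are undefined.

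Call the window \emph{light} if \eqref{eq:light} holds and \emph{heavy} otherwise. On $S_{j-1}$, a \emph{hit} is an occurrence of the event in \eqref{eq:light} in a light window. A \emph{stall} is an occurrence of the event in \eqref{eq:heavy} in a heavy window. Let $S_j$ be the part of $S_{j-1}$ on which window $j$ has no stall and the number of hits so far is at most $h=sJ/16$.

Let $\mathcal G$ be the event that decoding is correct and that the sum of $\omega$ is at most $\beta\Lambda_1$ on each of the following intervals: $[1,jw]$ for $j<J$ and $[1,n]$ on hop 1, and $[jw+1,N]$ for $1\le j\le J$ on hop 2. By \eqref{eq:conc}, $\Pr[\mathcal G^c]\le\varepsilon+4Je^{-\gamma}$.

\emph{Step 2: too many hits cause an error.} Let $\tilde Q$ be the law that draws each $\bY_j$ from $(\nu_j+Q_1)/2$ given its past, and draws the remaining outputs of hop 1 from $Q_1$. Window $j$ contributes at most $\log2+b+\omega$ to $\log(W_1(Y^n|X^n)/\tilde Q(Y^n))$. A hit lowers this bound by $a\theta w$. Since $a\theta wh\ge(\beta+3)\Lambda_1$, on $\mathcal G$ with more than $h$ hits the total is at most
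$$J\log2+nC_1+\beta\Lambda_1-(\beta+3)\Lambda_1\le\log M-\gamma.$$
By \eqref{eq:meta} with $O=Y^n$, this event has probability at most $e^{-\gamma}$.

\emph{Step 3: one stall causes an error.} Let $A_j$ be the event of a stall in window $j$, and put $t=(j-1)w$. Let $\Pr'$ describe the system in which the outputs of hop 2 after slot $jw$ are independent samples of $Q_2$. Bounding the likelihood ratio on $\mathcal G$ gives
$$\Pr[\mathcal G\cap A_j]\le e^{(N-jw)C_2+\Lambda_2+\beta\Lambda_1}\,{\Pr}'[\mathcal G\cap A_j].$$
Put $O=(\bY_{<j},\bZ_j)$. Under $\Pr'$, the chain $\msg\to O\to\hat\msg$ is Markov, because $\bZ_{<j}$ is generated from $\bY_{<j}$ and the later outputs are independent of the rest. On $\mathcal G\cap A_j$,
\begin{align*}
p(O|\msg)&=W_1(\bY_{<j}|\bX_{<j})\,q_j(\bZ_j|\bX_j)\\
&\le e^{tC_2+\Lambda_2+\beta\Lambda_1+\kappa-\mu w}\,Q_1(\bY_{<j})\,r_j(\bZ_j).
\end{align*}
By \eqref{eq:meta} and (i),
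$$\Pr[\mathcal G\cap A_j]\le e^{4\Lambda_2+2\beta\Lambda_1-\mu w}\le e^{-\gamma}.$$

\emph{Step 4: counting windows.} We have $Je^{-\gamma}\le\varepsilon/K_1$, so Steps 1--3 give
$$\Pr[S_J^c]\le\varepsilon+6Je^{-\gamma}\le\min\{2\varepsilon,1-s\}.$$
Hence $\sum_j\Pr[S_{j-1}]\ge sJ$. There are never more than $h+1$ hits, so \eqref{eq:light} gives
$$\sum_j\Pr[S_{j-1},\ j\text{ light}]\le4(h+1)\le sJ/2.$$
Heavy windows therefore contribute at least $sJ/2$. The events $A_j$ are disjoint subsets of $S_J^c$, so \eqref{eq:heavy} gives
$$2\varepsilon\ge\sum_j\Pr[A_j]\ge\frac{sJ}2\,e^{-K_0\theta^2w}.$$
Since $J\ge n/(4K_1\Lambda_2)$, we obtain
$$K_0\theta^2w\ge\gamma-\log(16K_1/s)\ge\gamma/2.$$
As $\gamma\ge\log K$ is large, this rules out $\theta^2w=K_0$. Thus $\theta=K_2\Lambda_1/n$ and $\gamma\le4K_0K_1K_2^2\Lambda_1^2\Lambda_2/n^2$.\done

The theorem applies to any two hops $\ell<\ell'$ of a longer line. Indeed, the other hops can be absorbed into a randomized encoder, a randomized causal relay and a randomized decoder. Their randomness can then be fixed without increasing the average error probability.

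\subsection{The Optimal Tradeoffs}
\begin{thm}\label{thm:dmc}
In the range \eqref{eq:range}, every tied network satisfies
$$\Lambda(n,\varepsilon)\asymp n^{2/3}\big(\log(n/\varepsilon)\big)^{1/3},$$
and $E(R)\asymp(C-R)^3$ as $R\uparrow C$. Every other discrete line network has $\Lambda(n,\varepsilon)\le O(\sqrt{n\log(n/\varepsilon)})$.
\end{thm}
\emph{Proof of Theorem~\ref{thm:dmc}:} The upper bounds on $\Lambda$ are Lemmas~\ref{lem:equal} and~\ref{lem:shrink}(a). Suppose that a tied network has a code with backoff at most $\Lambda_1=\Lambda_2=c(n^2\Gamma)^{1/3}$, where $c\le1$ is a small constant. Apply Theorem~\ref{thm:master} to the two tied hops, with $N=n$. We have
$$0\le\log\Lambda_2\le\tfrac23\log n+\tfrac13\log\Gamma\le\tfrac56\Gamma,$$
so $\Gamma/6\le\gamma\le\Gamma$. Condition (iii) holds once $c_0$ is small in terms of $c$ and $K$. Then \eqref{eq:master} gives $\Gamma/6\le Kc^3\Gamma$, which is false for small $c$. The statement about $E(R)$ follows by taking $\varepsilon=e^{-n\eta}$ for small constants $\eta$.\done

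\begin{thm}\label{thm:unequal}
Fix $\beta$ and a DMC $W_1$ with positive dispersion. There are constants $c,K>0$ such that every two-hop network $(W_1,W_2)$ with this $\beta$ satisfies
$$c\le\frac{E(R)}{(C_1-R)^2(C_2-R)}\le K$$
whenever $R<C_1\le C_2<R+1/K$.
\end{thm}
\emph{Proof of Theorem~\ref{thm:unequal}:} The lower bound is Lemma~\ref{lem:shrink}(b). Let $g_\ell=C_\ell-R$ and suppose $E(R)>Kg_1^2g_2$. As $Kg_2<1$, we can choose $\eta$ with $Kg_1^2g_2<\eta<\min\{E(R),g_1^2\}$. Apply Theorem~\ref{thm:master} with $\varepsilon=e^{-n\eta}$ and $\Lambda_\ell=g_\ell n$, along a sequence of $n$ for which such codes exist. Here $\gamma=n\eta+O(1)$, so (iii) holds for large $n$. Then \eqref{eq:master} gives $\eta\le Kg_1^2g_2$, a contradiction.\done

We next separate throughput from delay, following \cite{OWL}. Each node sends for $n$ consecutive slots per message, and relay $\ell$ starts $d_\ell\ge0$ slots after its predecessor. The throughput is $\frac1n\log M$ and the delay is $\Delta=n+\sum_\ell d_\ell$. Let $E_L(R)$ be the largest limit superior of $\frac1\Delta\log\frac1\varepsilon$, as $n\to\infty$, at throughput at least $R$.

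\begin{thm}\label{thm:delay}
For $L$ identical DMCs with $V>0$ and all $R$ close enough to $C$,
$$E_L(R)\asymp(C-R)^2/L,$$
with constants that do not depend on $L$.
\end{thm}
\emph{Proof of Theorem~\ref{thm:delay}:} Let $g=C-R$. For the lower bound, decode the whole message at every relay. Then $\Delta=Ln$, and Lemma~\ref{lem:code} applies with $\gamma\asymp g^2n$.

A single hop has reliability function $(1+o(1))g^2/(2V)$ as $g\to0$ \cite{Gal,AltWag}. So for large $n$, every code has $\log(1/\varepsilon)\le K_3g^2n$, with a constant $K_3\ge1$. This settles $L=1$. For $L\ge2$, put $\varepsilon_1=\varepsilon^{1/(2K_3)}\ge\varepsilon$, so that $\log(1/\varepsilon_1)\le g^2n/2$. We may assume $\varepsilon_1\le1/2$. We claim that, for large $n$ and each relay $\ell$,
$$\log(1/\varepsilon_1)\le Kg^2(gn+Cd_\ell),$$
where we take $K\ge1/C$. This is immediate if $gn+Cd_\ell>n/K$. Otherwise it follows from Theorem~\ref{thm:master} for hops $\ell$ and $\ell+1$, with $N=n+d_\ell$, $\Lambda_1=gn$ and $\Lambda_2=gn+Cd_\ell$. Average over $\ell$. When $g\le C/(L-1)$, this gives $\log(1/\varepsilon)\le2K_3KCg^2\Delta/(L-1)$.\done

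\section{Gaussian Line Networks}\label{sec:awgn}
Now let every hop be the real channel $y=x+z$ with $z\sim\mathcal N(0,1)$. Every node must always satisfy $\sum_{t\le n}x_t^2\le nP$. Write $\mathsf C(p)=\frac12\log(1+p)$, so that $C=\mathsf C(P)$. Here $Q=\mathcal N(0,1+P)$, and we take
$$b(x)=D(W_x\|Q)=C+\frac{x^2-P}{2(1+P)}.$$
Gaussian nodes have an option that discrete nodes lack. Changing the power by a fraction $\delta$, first in one direction and then in the other, costs only order $\delta^2n$ nats. It lets a relay build up and clear a backlog of order $\delta n$. This changes the exponents.

\begin{thm}\label{thm:awgn}
In the range \eqref{eq:range}, a line of $L\ge2$ identical Gaussian hops satisfies
$$\Lambda(n,\varepsilon)\asymp n^{3/5}\big(\log(n/\varepsilon)\big)^{2/5},$$
and $E(R)\asymp(C-R)^{5/2}$ as $R\uparrow C$.
\end{thm}

We first check that Theorem~\ref{thm:master} is available, with $N=n$. For $Q_v=\mathcal N(0,v)$ with $v\ge1$,
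\begin{align}
\log\frac{W(y|x)}{Q_v(y)}&=\frac{\log v}2+\frac{x^2+1-v}{2v}\nonumber\\
&\quad+\Big[\frac{xz}v-\frac{v-1}{2v}(z^2-1)\Big].\label{eq:gauss}
\end{align}
Sum the bracket over a fixed interval, with any deterministic values $v_t\ge1$. Its first part is a martingale with conditionally Gaussian increments and total conditional variance at most $nP$. So it exceeds $\sqrt{2nP\gamma}$ with probability at most $e^{-\gamma}$. Its second part exceeds $\sqrt{n\gamma}$ with probability at most $e^{-\gamma}$, because $\E e^{-u(z^2-1)}\le e^{u^2}$ for $u\ge0$. Thus the bracket obeys \eqref{eq:conc} with $\beta=\sqrt{2P}+C+1$. For $v=1+P$, the bracket is $\omega$.

\begin{lem}\label{lem:gregular}
The Gaussian channel is regular.
\end{lem}
\emph{Proof of Lemma~\ref{lem:gregular}:} We have $\omega-T=\log(\nu(Y)/Q(Y))-b(X)$. Its gradient in $Y$ is $\E[X|Y]-\frac{P}{1+P}Y$. The bound $b(X)\le\beta w$ gives $\|X\|^2=O(w)$. So (R1) follows from the Gaussian Poincar\'e inequality, as in \cite{PolVer}.

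For (R2), let $p=\E\|X\|^2/w$. Then
$$\E\,b(X)-I(X;Y)=[w\mathsf C(p)-I(X;Y)]+wD(Q_{1+p}\|Q_{1+P}).$$
Both terms are nonnegative, so each is at most $3a\theta w$. For small $\theta_0$, the second forces $p\ge P/2$. Choose $a$ so that $\mathsf C(p)-\mathsf C(p/(1+\theta))\ge4a\theta$ for all $p\ge P/2$ and $\theta\le1$.

Let $W'$ have noise variance $1+\theta$. Passing to $W'$ lowers $I(X;Y)$ by at least $a\theta w$. By the I-MMSE identity \cite{GSV}, this decrease equals
$$\int_0^\theta\frac{\mmse(1+u)}{2(1+u)^2}\,du\le\frac\theta2\mmse(1+\theta),$$
where $\mmse(v)$ is the minimum mean-square error for $X$ at noise variance $v$. Hence, under $W'$,
$$\E\,d_B=\frac{\E\|X-X'\|^2}{8(1+\theta)}=\frac{\mmse(1+\theta)}{4(1+\theta)}\ge\frac{aw}4.$$
Finally, $\int(W'_x)^2/W_x=(1-\theta^2)^{-w/2}\le e^{\theta^2w}$ for $\theta\le1/2$.\done

Here $W'$ does not depend on the input law, so the laws in Step 1 of Theorem~\ref{thm:master} are measurable functions of the past.

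\emph{Proof of Theorem~\ref{thm:awgn}:} \emph{Achievability.} For powers $p\in[P/2,2P]$, $\gamma\ge1$ and small $\gamma/m$, a block of $m$ slots and energy $mp$ carries $m\mathsf C(p)-O(\sqrt{m\gamma})$ nats with error probability at most $e^{-\gamma}$. This is the usual bound for Gaussian codebooks of variance $p(1-O(\sqrt{\gamma/m}))$ with threshold decoding, using Bernstein's inequality for the energy and the information density.

Take $\gamma=\log(Ln/\varepsilon)$ and $\delta=(\Gamma/n)^{1/5}$. Use epochs $i=0,\dots,k$ with lengths $m_i$ proportional to $(1+\delta)^{\min(i,k-i)}$ and summing to $n$. Choose $k$ so that $m_0\asymp\delta^2n$, and round the lengths down. Rounding loses $O(\delta^{-2})=O(\delta^2n)$ slots and keeps $m_{i+1}/m_i=1+O(\delta)$. Since $\max_im_i=O(\delta n)$, we have $\sum_i\sqrt{m_i}=O(\sqrt{n/\delta})$.

For $0\le i\le k-L+1$, block $i$ crosses hop $\ell$ in epoch $i+\ell-1$. It does so at the power $p$ that solves $m_{i+\ell-1}\mathsf C(p)=m_iC'$, where $C'$ is slightly below $C$. Put $\psi=\mathsf C^{-1}$. By Taylor expansion, the energy spent on hop $\ell$ is at most
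$$n\psi(C')+C'\psi'(C')\sum_i(m_i-m_{i+\ell-1})+O(\delta^2n).$$
The sum telescopes to $O(m_0)$. So the power constraints hold with $C'=C-O(\delta^2)$. Block $i$ carries $m_iC'-O(\sqrt{m_i\gamma})$ nats, and the total loss is
$$O\big(\delta^2n+\sqrt{n\gamma/\delta}\big)=O(n^{3/5}\Gamma^{2/5}).$$

\emph{Converse.} We may take $L=2$. Suppose that a code has backoff at most $\Lambda_1=c\,n^{3/5}\Gamma^{2/5}$, with $c$ a small constant. For small $c_0$ we have $\Gamma\le\sqrt{n\Gamma}\le\Lambda_1\le n$. Now put
$$\delta=\sqrt{\Lambda_1/n},\qquad\Lambda_2=(4\beta+11)\sqrt{n\Lambda_1}.$$
We first arrange condition (ii). Fix a hop and an interval $I$, and let $\xi=\sum_{t\in I}(b(x_t)-C)$ be the sender's excess budget on $I$. In \eqref{eq:gauss}, use $v_t=(1+\delta)(1+P)$ on $I$ and $v_t=1+P$ elsewhere. By the power constraint, the excess outside $I$ is at most $-\xi$. So the terms outside the bracket sum to at most
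$$nC+\frac{|I|}2\Big(\log(1+\delta)-\frac\delta{1+\delta}\Big)-\frac{\delta\xi}{1+\delta}.$$
If $\xi>\Lambda_2$, this is at most $nC+\Lambda_1/2-\delta\Lambda_2/2=nC-(2\beta+5)\Lambda_1$. The brackets sum to at most $2\beta\Lambda_1$, except with probability $2e^{-4\Gamma}$. The log-likelihood ratio of the hop against $\prod_tQ_{v_t}$ is then at most $\log M-4\Gamma$. If the outputs of the hop were drawn from $\prod_tQ_{v_t}$, decoding would succeed with probability $1/M$. Therefore
$$\Pr[\hat\msg=\msg,\ \xi>\Lambda_2]\le3e^{-4\Gamma}.$$

Modify the code so that each node falls silent for good as soon as its next symbol would make $\xi>\Lambda_2$ on some interval. The new code is causal and satisfies (ii). A union bound over hops and intervals shows that its error probability is at most $\varepsilon(1+6/n^2)\le(1+\varepsilon_0)/2$.

Apply Theorem~\ref{thm:master} to the new code, with $(1+\varepsilon_0)/2$ in place of $\varepsilon_0$. For small $c$,
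$$\log\Lambda_2\le\tfrac45\log n+\tfrac15\log\Gamma\le\tfrac9{10}\Gamma,$$
so $\Gamma/20\le\gamma\le\Gamma$ for large $n$. Condition (iii) holds for small $c_0$. Then \eqref{eq:master} gives
$$\Gamma/20\le K(4\beta+11)\,c^{5/2}\,\Gamma,$$
which is false for small $c$. The statement about $E(R)$ again follows by taking $\varepsilon=e^{-n\eta}$.\done

\end{document}
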